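\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\hat{\mathbb{C}}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\test}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sle}{\mathrm{SLE}}
\newcommand{\skle}{\mathrm{SKLE}}
\newcommand{\bmd}{\mathrm{BMD}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hcap}{hcap}
\DeclareMathOperator{\tcap}{cap}

\begin{document}

\begin{frontmatter}
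\title{Chordal Komatu--Loewner equation \\ in domains of arbitrary connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the chordal Komatu--Loewner equation in every domain obtained by deleting a compact set from the upper half-plane. The set may have uncountably many components. The equation gives a one-to-one correspondence between growing hulls and measure-valued driving terms, up to the moment when the hulls reach the deleted set. For finitely many holes, we extend the correspondence to all times by letting the hulls absorb the holes. For countably many holes such an extension is false: we construct two different evolutions with the same continuous driving function. As an application, the locality of $\mathrm{SKLE}_{\sqrt6,-b_{\mathrm{BMD}}}$ is obtained in arbitrary connectivity.
\end{abstract}
\end{frontmatter}

\section{Introduction}

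The chordal Komatu--Loewner equation governs the normalized conformal maps of a multiply connected domain from whose boundary a hull is growing. Its present theory has two restrictions: the domain has finitely many holes, and the evolution ends when the hull arrives at one of them. In this paper we remove the first restriction, remove the second one for finitely many holes, and show that uniqueness is lost if both are dropped at once. We start from the simply connected case, for which \cite{La05} is a general reference.

Let $\{F_t\}$ be an increasing family of hulls in the upper half-plane $\uhp$, and let $g^0_t\colon\uhp\setminus F_t\to\uhp$ be the conformal map with $g^0_t(z)-z\to0$ at infinity. If the half-plane capacity of $F_t$ is absolutely continuous in $t$, then
\begin{equation}\label{eq:L}
\frac{d}{dt}g^0_t(z)=\int_\R\frac{\mu_t(dx)}{g^0_t(z)-x},\qquad g^0_0(z)=z,
\end{equation}
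for a unique family of finite measures $\mu_t$. Conversely, every such family of measures generates hulls, for all times \cite{GB92,Ba05}. The choice $\mu_t=2\delta_{W(t)}$ with continuous $W$ corresponds to locally growing hulls \cite{LSW01}, and $W(t)=\sqrt\kappa B_t$ gives Schramm's $\sle_\kappa$ \cite{Sc00}.

The passage to multiply connected domains goes back to Komatu \cite{Ko50}. Let $D$ be $\uhp$ minus finitely many horizontal slits, and let $g_t$ be the normalized map of $D\setminus F_t$ onto a domain $D_t$ of the same kind. The counterpart of \eqref{eq:L} is
\begin{equation}\label{eq:KL}
\frac{d}{dt}g_t(z)=-\pi\int_\R\Psi_{D_t}(g_t(z),\xi)\,\nu_t(d\xi),
\end{equation}
where $\Psi_{D_t}$ is the complex Poisson kernel of the Brownian motion with darning (BMD). For a simple curve, in which case $\nu_t=2\delta_{\xi(t)}$, this equation was obtained by Bauer and Friedrich \cite{BF08} and by Chen, Fukushima and Rohde \cite{CFR16}; see also \cite{La06,Dr11}. Since $D_t$ is itself unknown, \eqref{eq:KL} is supplemented by an ODE for the endpoints of the slits. Chen and Fukushima \cite{CF18} solved this system up to its explosion time $\zeta$ and defined the stochastic Komatu--Loewner evolution (SKLE).

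Our point of departure is the theorem of Murayama \cite[Theorem~4.6]{Mu18}. It identifies the solutions for a continuous $\xi$ with the families of hulls that are continuous in the sense of kernel convergence, have differentiable capacity, and satisfy
\begin{equation}\label{eq:shrink}
\bigcap_{\delta>0}\overline{g_t(F_{t+\delta}\setminus F_t)}=\{\xi(t)\}.
\end{equation}
He later derived \eqref{eq:KL} with general measures and possibly unbounded hulls, and treated locally growing hulls \cite{Mu20}. In the same paper he solved the time-reversed equation, with uniqueness when the supports of $\nu_t$ are locally bounded. In \cite{Mu19} he proved that the slits approach $\xi(t)$ as $t\uparrow\zeta<\infty$, and suggested that the cause is always that the hull touches or swallows a slit. All these works assume finite connectivity, and their solutions are built from the finite-dimensional motion of the slits.

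We prove three main results.
\begin{itemize}
\item Let $D=\uhp\setminus K$ be a domain, where $K\subset\uhp$ is an \emph{arbitrary} compact set. Every increasing family of hulls in $D$ with absolutely continuous capacity satisfies \eqref{eq:KL} for a unique $\nu$. Every $\nu$, with no condition on its support, generates a unique maximal family, and this family ends at a finite time only by touching or swallowing a point of $K$ (Theorem~\ref{thm:main}).
\item If $K$ consists of finitely many continua and the hulls are allowed to absorb them, then the correspondence is one-to-one on the whole interval $[0,\infty)$ (Theorem~\ref{thm:global}).
\item There are a compact set $K$ with countably many components and a continuous driving function for which the evolution has two different continuations beyond $\zeta$ (Theorem~\ref{thm:counter}).
\end{itemize}
The first result also shows that the continuity hypothesis in \cite[Theorem~4.6]{Mu18} is automatic. It yields the characterization by \eqref{eq:shrink} and the locality of $\skle_{\sqrt6,-b_\bmd}$ in every connectivity (Section~\ref{subsec:loc}). We do not decide whether some continuation beyond $\zeta$ always exists when there are infinitely many holes.

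Several ideas are borrowed. The comparison of $g_t$ with $g^0_t$ comes from \cite{CFS17,Mu18}. The construction of slit maps by orthogonal projection is classical \cite{Co50,AS60}. Proposition~\ref{prop:lip} uses interior variations, which were applied to finitely many slits in \cite{CFR16}. The new step is to replace the ODE for the slits by an ODE for a holomorphic function defined \emph{across} the holes, so that their number and shape no longer matter.

\section{Preliminaries}

We fix the following terminology.
\begin{itemize}
\item $\sph$ is the Riemann sphere, $B(a,r)$ is an open disk, and $y$ denotes the function $\Im z$.
\item $\Pi z:=\bar z$. A set is \emph{symmetric} if it is $\Pi$-invariant, and a holomorphic function is symmetric if it commutes with $\Pi$.
\item An \emph{obstacle} is a symmetric compact set $E\subset\C$ with connected complement. Then $\uhp\setminus E$ is a domain.
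\item For a finite positive measure $\mu$ on $\R$, we write $|\mu|:=\mu(\R)$ and $G_\mu(z):=\int\mu(dx)/(z-x)$.
\item A \emph{driving measure} is a measurable family $(\mu_t)$ of such measures with $|\mu_t|$ locally integrable. Families that agree for a.e.\ $t$ are identified.
\end{itemize}
The word ``increasing'' is used in the weak sense. A solution of a differential equation is locally absolutely continuous and satisfies it for a.e.\ $t$. The constant $C$ may change from line to line.

\subsection{Hulls in the upper half-plane}

A \emph{hull} is a set $F=\uhp\setminus f(\uhp)$, where $f=\id-G_m$ is univalent on $\uhp$ for some finite measure $m$. We put $\hcap(F):=|m|$ and $g^0_F:=f^{-1}$. This covers the empty set and the usual bounded hulls, and it allows unbounded ones. The hull lies in $\{y\le2\hcap(F)^{1/2}\}$, the function $y-\Im g^0_F$ is bounded, and $\Im g_F^0$ tends to zero at each finite boundary point of $\uhp\setminus F$. We use the following facts from \cite{GB92} and \cite[Sections~4 and~5]{Ba05}.
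\begin{itemize}
\item[(L1)] If $F$ is a hull, then a set $F'\supset F$ is a hull if and only if $g^0_F(F'\setminus F)$ is. In this case the capacities add.
\item[(L2)] A monotone sequence of hulls with bounded capacities converges to a hull in the sense of kernel convergence. The maps $g^0$ converge locally uniformly, and the capacities converge. For an increasing sequence, the limit is the smallest hull containing all its terms.
\item[(L3)] Equation \eqref{eq:L} is a one-to-one correspondence between driving measures and increasing families of hulls with $F_0=\emptyset$ and locally absolutely continuous capacity. Here $\hcap(F_t)=\int_0^t|\mu_s|\,ds$, and $F_t$ consists of the points whose trajectories reach $\R$ by time $t$.
\end{itemize}

\begin{lem}\label{lem:herg}
Let $f$ be holomorphic with $\Im f\le0$ on a domain $\Omega\supset\{y>R\}$, and let $zf(z)\to a$ as $z\to i\infty$ along the imaginary axis. Then $|f|\le a/(y-R)$ on $\{y>R\}$. On each compact subset of $\Omega$ we have $|f|\le Ca$, with $C$ independent of $f$.
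\end{lem}

\begin{proof}
By the Nevanlinna representation, $f(\cdot+iR)=G_m$ with $|m|=a$. The second assertion follows from Harnack's inequality and the gradient estimate for harmonic functions.
\end{proof}

\subsection{Canonical maps and Poisson kernels for arbitrary holes}

Let $E$ be an obstacle and $D=\uhp\setminus E$. Put
\[
\test(D):=\{\psi\in C_c^\infty(\uhp);\ \supp\nabla\psi\subset D\},
\]
and let $Z(D)$ be its completion in the Dirichlet norm $\|\nabla\psi\|_{L^2(\uhp)}$. For finitely many slits, this is the extended Dirichlet space of BMD. By Hardy's inequality, the elements of $Z(D)$ are functions. Their traces on $\R$ vanish, and their gradients vanish a.e.\ on $E$. The space is stable under composition with Lipschitz functions fixing $0$, and under multiplication by functions in $C_c^\infty(\C)$ that are locally constant near $E$. It contains every smooth function of finite Dirichlet integral that vanishes on $\R$, near $E$, and at $\infty$.

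\begin{dfn}
Let $U$ be a symmetric neighborhood of $E$, and let $\chi\in C_c^\infty(U)$ be real and equal to $1$ near $E$. A symmetric holomorphic function $f$ on $U\setminus E$ is \emph{flat along $E$} if $\chi\Im f$ agrees on $D$ with an element of $Z(D)$.
\end{dfn}

The choice of $\chi$ is immaterial, and flat functions form a real vector space. Stokes' theorem, applied to $d(\Re f)\wedge d\psi$, gives
\begin{equation}\label{eq:orth}
\int_D\nabla\Im f\cdot\nabla\psi=0
\end{equation}
for every holomorphic $f$ on $U\cap D$ and every $\psi\in\test(D)$ supported in $U$. If $f$ is flat, this extends to all $\psi\in Z(D)$ supported in a compact subset of $U$.

The class $\test(D)$ is intrinsic. It consists of the smooth functions on $D$ that vanish near $\infty$ and whose gradients have compact support in $D$. Hence \emph{flatness is conformally invariant}. More precisely, suppose that $h\colon U\setminus E\to U'\setminus E'$ is conformal and symmetric, preserves the upper half-plane, and approaches $E'$ exactly when its argument approaches $E$. If $f$ is flat along $E'$, then $f\circ h$ is flat along $E$. To see this, cut off the approximating functions so that they are supported in $U'$, and pull them back.

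\begin{lem}\label{lem:flat}
\begin{enumerate}
\item For each symmetric $f$ holomorphic near $E$, there is a unique symmetric holomorphic function $\T_Ef$ on $\sph\setminus E$ such that $\T_Ef(\infty)=0$ and $f+\T_Ef$ is flat along $E$.
\item A locally uniform limit on $U\setminus E$ of flat functions is flat.
\item Let $E\cap\R=\emptyset$, and let $F$ be a hull disjoint from $E$. Suppose that $f$ is holomorphic on $D\setminus F$ and that its symmetric extension is flat along $E$. If $\Im f$ is bounded above and has upper limit $\le0$ at each finite boundary point of $\uhp\setminus F$, then $\Im f\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\psi$ be the orthogonal projection of $\chi\Im f$ onto $Z(D)$ in the Dirichlet inner product, and put $\tau:=\psi-\chi\Im f$. Being orthogonal to $\test(D)$, the function $\tau$ is harmonic in $D$ and has zero flux across every Jordan curve in $D$. It vanishes on $\R\setminus E$ and has finite Dirichlet integral. Thus $\tau$ is the imaginary part of a symmetric holomorphic function $\T_Ef$ on $\sph\setminus E$, which we normalize at $\infty$. Near $E$ we have $\Im(f+\T_Ef)=\psi$, which proves existence. The imaginary part of the difference of two solutions belongs to $Z(D)$ and is orthogonal to $Z(D)$ by \eqref{eq:orth}. Hence it vanishes.

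(ii) Let $f$ be flat and $v=\Im f$. Taking $\psi=\chi^2v$ in \eqref{eq:orth} gives $\int|\nabla(\chi v)|^2=\int v^2|\nabla\chi|^2$. Applied to differences, this shows that the functions $\chi\Im f_k$ form a Cauchy sequence in $Z(D)$ whenever $f_k$ converges locally uniformly.

(iii) Take an open set $U_1\supset E\cap\uhp$ with compact closure in $\uhp\setminus F$, and let $M$ be the maximum of $v=\Im f$ on $\partial U_1$. For $\varepsilon>0$, the function $\psi=(v-M-\varepsilon)^+1_{U_1}$ belongs to $Z(D)$, and \eqref{eq:orth} forces $\psi=0$. So $v\le M$ in $U_1$. Outside $U_1$, the usual maximum principle gives $v\le\max(M,0)$. If $M>0$, then $v$ has an interior maximum and equals $M$ everywhere, contrary to the boundary condition.
\end{proof}

We define the \emph{canonical map} of $E$ by
\[
\varphi_E:=\id+\T_E\id=z+\frac{\alpha(E)}{z}+O(z^{-2}).
\]
For $\xi\in\R\setminus E$, and for $\nu$ with $\supp\nu\cap E=\emptyset$, we put
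\[
\Psi_D[\nu]:=-\frac1\pi(G_\nu+\T_EG_\nu),\qquad \Psi_D(\cdot,\xi):=\Psi_D[\delta_\xi].
\]
Since $\T_E$ is linear and continuous, $\Psi_D[\nu]=\int\Psi_D(\cdot,\xi)\,\nu(d\xi)$. By Stieltjes inversion, $\Psi_D[\nu]$ determines $\nu$. Enlarging the obstacle by a subset of $\R$ (disjoint from $\supp\nu$) changes neither $\varphi_E$ nor $\Psi_D[\nu]$ on $D$, by the uniqueness in Lemma~\ref{lem:flat}~(i).

\begin{prop}\label{prop:can}
\begin{enumerate}
\item If $E$ has finitely many components, then $\varphi_E$ is the classical map onto a horizontal slit domain. In particular, $\Im\varphi_E$ extends continuously, with a constant value on each component of $E$.
\item If $E_k\supset E$ are obstacles and each compact subset of $\sph\setminus E$ eventually avoids $E_k$, then $\varphi_{E_k}\to\varphi_E$ locally uniformly on $\sph\setminus E$.
\item The map $\varphi_E$ is univalent, $\varphi_E(D)\subset\uhp$, and
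\begin{equation}\label{eq:area}
\int_D|\varphi_E'-1|^2\le\pi\alpha(E).
\end{equation}
\item Let $f=z+O(z^{-1})$ be symmetric and univalent on $\sph\setminus E$, and let $E'\supset E$ be an obstacle. Then $\varphi_{E'}=\varphi_{E''}\circ f$, where $E'':=\sph\setminus f(\sph\setminus E')$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $f$ be the classical map \cite[Theorems~IX.22 and~IX.23]{Ts59}, which is symmetric by uniqueness. The function $\chi\Im f$ has finite Dirichlet integral on $D$ and takes finitely many values on $E\cup\R$. Choose smooth functions $\Theta_k$ with $\Theta_k(0)=0$ and $0\le\Theta_k'\le1$, such that $\Theta_k'=0$ near these values and $\Theta_k'\to1$ elsewhere. Then $\Theta_k(\chi\Im f)\in\test(D)$ converges to $\chi\Im f$. So $f$ is flat, and $f=\varphi_E$.

(ii) The spaces $Z(\uhp\setminus E_k)$ lie in $Z(D)$ and eventually contain any given element of $\test(D)$. Thus the projections in the proof of Lemma~\ref{lem:flat}~(i) converge in norm.

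(iii) If $E$ is bounded by finitely many smooth Jordan curves, Green's formula shows that the two sides of \eqref{eq:area} differ by the area of $E\cap\uhp$. The general case follows from (i), (ii), Hurwitz's theorem and Fatou's lemma.

(iv) The map $\varphi_{E''}\circ f$ is normalized at $\infty$ and flat along $E'$.
\end{proof}

We call $D$ a \emph{standard slit domain} if $\varphi_E=\id$. By (iv), $\varphi_E(D)$ is always such a domain. By (i) and (ii), these are the half-plane versions of the classical minimal slit domains. For finitely many slits, the argument for (i) also identifies $\Psi_D$ with the BMD complex Poisson kernel.

\begin{lem}\label{lem:res}
If $\varphi_E=\id$, then $\T_EG_\nu=O(z^{-2})$ at infinity.
\end{lem}

\begin{proof}
Write $\T_EG_\nu=c/z+O(z^{-2})$, $\tau=\Im\T_EG_\nu$ and $v=\Im G_\nu+\tau$. Both $\chi y$ and $\chi v$ lie in $Z(D)$. Using each as a test function in \eqref{eq:orth} for the other and subtracting, we get
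\[
\int\nabla\chi\cdot(y\nabla v-v\nabla y)=0 .
\]
The contribution of $\Im G_\nu$ is zero, because this function is harmonic near $\supp\chi$ and vanishes on $\R$ there. The field $y\nabla\tau-\tau\nabla y$ is divergence free in $D$ and vanishes on $\R\setminus E$. Hence its flux through a large semicircle is zero. That flux equals $\pi c$.
\end{proof}

\section{Dependence of the canonical map on the holes}

This section contains two estimates in which the number of holes plays no role. The first is used to solve the equation, and the second is used in the counterexample.

\begin{prop}\label{prop:lip}
Let $E$ be an obstacle, $U$ a symmetric neighborhood of $E$, and $Q\subset\sph\setminus E$ a compact set. There are $\varepsilon,C>0$ with the following property. If $h_1,h_2$ are symmetric and holomorphic on $U$ and $\sup_U|h_i-\id|\le\varepsilon$, then the sets $h_i(E)$ are obstacles disjoint from $Q$, and
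\[
\sup_Q|\varphi_{h_1(E)}-\varphi_{h_2(E)}|\le C\sup_U|h_1-h_2|.
\]
\end{prop}

\begin{proof}
Take a symmetric domain $Q'\supset Q\cup\{\infty\}$ whose closure avoids $E$. Take a cutoff $\chi=\chi\circ\Pi$ supported in $U\setminus\overline{Q'}$, and put $H_i:=\id+\chi\cdot(h_i-\id)$. For small $\varepsilon$, Cauchy's estimate shows that $H_i$ is a diffeomorphism of $\C$, close to the identity in $C^1$. It commutes with $\Pi$, equals $h_i$ near $E$, and is the identity on $Q'$. This proves the first assertion.

Let $v_i:=\Im\varphi_{h_i(E)}\circ H_i$ and $A_i:=(\det DH_i)(DH_i^{\mathsf T}DH_i)^{-1}$. The matrices $A_i$ are uniformly elliptic and equal the identity off $\Gamma:=\supp\nabla\chi$. Moreover $\|A_1-A_2\|_\infty\le C\sup_U|h_1-h_2|$. Composition with $H_i$ maps $Z(\uhp\setminus h_i(E))$ onto $Z(D)$. Hence $v_1-v_2\in Z(D)$, and \eqref{eq:orth} becomes $\int A_i\nabla v_i\cdot\nabla\psi=0$ for $\psi\in\test(D)$. Therefore
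\[
\int_D A_1\nabla(v_1-v_2)\cdot\nabla\psi=\int_{\Gamma\cap\uhp}(A_2-A_1)\nabla v_2\cdot\nabla\psi,\qquad\psi\in Z(D).
\]
With $\psi=v_1-v_2$ we obtain
\[
\|\nabla(v_1-v_2)\|_{L^2(D)}\le C\sup_U|h_1-h_2|\,\|\nabla v_2\|_{L^2(\Gamma\cap\uhp)} .
\]
The same inequality for the pair $(h_2,\id)$ bounds the last factor by a constant. On $Q'$, the function $v_1-v_2$ is the imaginary part of $\varphi_{h_1(E)}-\varphi_{h_2(E)}$, which vanishes at $\infty$. So its Dirichlet norm controls the supremum over $Q$.
\end{proof}

The \emph{height} of a compact connected set $A$ is the length of the interval $\Im A$.

\begin{lem}\label{lem:strip}
Suppose that $E\cap\uhp$ is covered by countably many compact connected subsets of $E$ whose heights have sum $\eta$. Then $|\Im(\varphi_E-\id)|\le\eta$.
\end{lem}

\begin{proof}
We may add to $E$ a real interval containing $E\cap\R$. Then $E$ is a countable union of compact connected sets of total height at most $2\eta$. Replace the $j$-th set by its $2^{-j}\varepsilon$-neighborhood, extract a finite symmetric subcover, take its closure, and fill in the bounded complementary components. By Proposition~\ref{prop:can}~(ii), it suffices to treat the resulting obstacle. It has finitely many components, of total height at most $2\eta+C\varepsilon$.

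We now use the classical argument for the uniqueness of slit maps. The function $\varphi-\id$ is bounded and holomorphic. By Proposition~\ref{prop:can}~(i), its boundary values lie in finitely many horizontal strips of total width at most $2\eta+C\varepsilon$. Unless the function is zero, its image is a bounded open set, and every horizontal line that meets the image also meets its boundary. Thus the range of $\Im(\varphi-\id)$, which is an interval symmetric about $0$, has length at most $2\eta+C\varepsilon$.
\end{proof}

We shall combine this lemma with a standard estimate. If $E\subset B(0,1)$ and $f$ is holomorphic on $\sph\setminus E$ with $f(\infty)=0$ and $|\Im f|\le\eta$, then
\begin{equation}\label{eq:cauchy}
|f'(z)|\le\frac{C\eta}{\dist(z,E)},\qquad\text{and}\qquad|f(z)|\le C\eta\ \text{ for }|z|\ge\tfrac32 .
\end{equation}

\section{Komatu--Loewner equation in arbitrary connectivity}

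\subsection{Deduction and solution of the equation}

We first transform a Loewner evolution in $\uhp$ into an evolution in a domain with holes. The flow \eqref{eq:L} is extended to the plane by the same ODE.

\begin{prop}\label{prop:trans}
Let $E$ be an obstacle, and let $(g^0_t,F_t)_{t\le T}$ be driven by $\mu$. Suppose that the flow exists up to time $T$ on a symmetric neighborhood $U$ of $E$, and that $\dist(g^0_t(U),\supp\mu_t)$ is bounded away from zero. Put
\[
E_t:=g^0_t(E),\quad\varphi_t:=\varphi_{E_t},\quad g_t:=\varphi_t\circ g^0_t,\quad D_t:=\varphi_t(\uhp\setminus E_t),
\]
and define $\nu_t$ as the push-forward
\begin{equation}\label{eq:push}
\nu_t:=(\varphi_t)_*\bigl((\varphi_t')^2\mu_t\bigr).
\end{equation}
Then $g_t(z)$ solves \eqref{eq:KL} for $z\in\uhp\setminus(E\cup F_T)$. The function $\hcap(F_t)+\alpha(E_t)$ is absolutely continuous with derivative $|\nu_t|$.
\end{prop}

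\begin{proof}
Each $E_t$ is an obstacle, since it is symmetric and homeomorphic to $E$. Fix $t_0$ and apply Proposition~\ref{prop:lip} to $E_{t_0}$ and the maps $g^0_t\circ(g^0_{t_0})^{-1}$. On each compact subset of $\sph\setminus E_{t_0}$ we get $|\varphi_t-\varphi_s|\le C\int_s^t|\mu_r|\,dr$ for $s<t$ near $t_0$. Thus $g_t(z)$ and $\alpha(E_t)$ are absolutely continuous. By Vitali's theorem, for a.e.\ $t$ the time derivatives of $\varphi_t$ and $g^0_t$ exist locally uniformly. Fix such a $t$. Then $\dot g_t=V\circ g_t$, where
\[
V\circ\varphi_t=\dot\varphi_t+\varphi_t'G_{\mu_t}.
\]

Every $g_s$ is flat along the \emph{fixed} obstacle $E$. By Lemma~\ref{lem:flat}~(ii), so is $\dot g_t$. Hence $V$ is flat along the obstacle $L:=\sph\setminus\varphi_t(\sph\setminus E_t)$, for which $\uhp\setminus L=D_t$. Next,
\begin{gather}
(V-G_{\nu_t})(\varphi_t(z))=\dot\varphi_t(z)+\int k(z,x)\,\mu_t(dx),\label{eq:k}\\
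k(z,x):=\frac{1}{z-x}\left(\varphi_t'(z)-\frac{\varphi_t'(x)^2}{q(z,x)}\right),\qquad q(z,x):=\frac{\varphi_t(z)-\varphi_t(x)}{z-x}.\notag
\end{gather}
By univalence, $q$ is holomorphic and zero-free on $(\sph\setminus E_t)^2$, and $q(\infty,\cdot)=1$. The bracket in the definition of $k$ vanishes on the diagonal. So $k$ is holomorphic on $(\sph\setminus E_t)^2$ and $k(\infty,\cdot)=0$. It follows that $V-G_{\nu_t}$ is holomorphic on $\sph\setminus L$ and vanishes at $\infty$. Lemma~\ref{lem:flat}~(i) now gives
\[
V=G_{\nu_t}+\T_LG_{\nu_t}=-\pi\Psi_{D_t}[\nu_t].
\]
Finally, compare the coefficients of $1/z$ in \eqref{eq:k}. Lemma~\ref{lem:res} yields $0=\frac{d}{dt}\alpha(E_t)+|\mu_t|-|\nu_t|$.
\end{proof}

For the rest of this section, $K\subset\uhp$ is any compact set such that $D=\uhp\setminus K$ is connected, and $E=K\cup\Pi K$. A \emph{hull in $D$} is a hull disjoint from $K$. The hypothesis of Proposition~\ref{prop:trans} holds whenever $F_T$ is a hull in $D$. For a hull $F$ in $D$, we define its canonical map and its capacities by
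\begin{gather*}
g_F:=\varphi_{g^0_F(E)}\circ g^0_F,\qquad v_F:=\Im g_F,\\
\tcap(F):=\hcap(F)+\alpha(g^0_F(E)),\qquad\hcap^D(F):=\tcap(F)-\tcap(\emptyset).
\end{gather*}
Thus $g_F$ maps $D\setminus F$ onto a standard slit domain, and $z(g_F(z)-z)\to\tcap(F)$ along the imaginary axis. If $F$ is bounded, then $g_F$ is the canonical map of the obstacle $E\cup\overline F\cup\Pi\overline F$, by Proposition~\ref{prop:can}~(iv). We do not require $D$ itself to be a standard slit domain.

\begin{lem}\label{lem:mono}
If $F\subsetneq F'$ are hulls in $D$, then $v_{F'}\le v_F$ and $\tcap(F')>\tcap(F)$. If both lie in a fixed hull $F''$ in $D$, then
\begin{equation}\label{eq:lipcap}
|g_{F'}-g_F|\le C\bigl(\tcap(F')-\tcap(F)\bigr)
\end{equation}
on each compact subset of $D\setminus F''$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:flat}~(iii) applies to $g_{F'}-g_F$. The imaginary part of this function has a negative limit at the points of $\partial F'$ in $\uhp\setminus F$, so the function is not zero. Now use Lemma~\ref{lem:herg}.
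\end{proof}

By an \emph{evolution in $D$} we mean an increasing family $\{F_t\}_{t\in[0,T)}$ of hulls in $D$ such that $F_0=\emptyset$ and $a_t:=\hcap^D(F_t)$ is locally absolutely continuous. We write $g_t:=g_{F_t}$ and $D_t:=g_t(D\setminus F_t)$. The evolution is \emph{driven by $\nu$} if, for every $z\in D$, the function $g_t(z)$ solves \eqref{eq:KL} as long as $z\notin F_t$. The following is our first main result.

\begin{thm}\label{thm:main}
Let $K\subset\uhp$ be compact and let $D=\uhp\setminus K$ be connected.
\begin{enumerate}
\item Every evolution in $D$ is continuous in the sense of kernel convergence and is driven by a unique driving measure $\nu$. Moreover, $\dot a_t=|\nu_t|$ a.e.
\item For every driving measure $\nu$ on $[0,\infty)$, there are $\zeta\in(0,\infty]$ and an evolution $\{F_t\}_{t<\zeta}$ driven by $\nu$, of which every other such evolution is a restriction. If $\zeta<\infty$, then the smallest hull containing $\bigcup_{t<\zeta}F_t$ exists and meets $K$.
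\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $t_k\to t$ monotonically, and let $F_\infty$ be the limit of $F_{t_k}$ given by (L2). It is a hull in $D$, and it either contains $F_t$ or is contained in $F_t$. By (L2) and Proposition~\ref{prop:lip}, we have $\hcap^D(F_\infty)=\lim a_{t_k}=a_t$. Lemma~\ref{lem:mono} gives $F_\infty=F_t$. Hence the family is continuous, and so is $b_t:=\hcap(F_t)$.

Parametrize the hulls by $b$. By (L3), they are then driven in $\uhp$ by probability measures $\tilde\mu_b$. Proposition~\ref{prop:trans} shows that their capacity in $D$ has derivative $\int(\tilde\varphi_b')^2\,d\tilde\mu_b$ with respect to $b$, where $\tilde\varphi_b$ is the map $\varphi_t$ in the new parametrization. The function $\tilde\varphi_b'(x)$ is positive and jointly continuous in $b$ and $x\in\R\cup\{\infty\}$. So the two capacities are locally bi-Lipschitz functions of each other, and $b_t$ is locally absolutely continuous. Applying (L3) and Proposition~\ref{prop:trans} in the original parametrization, we obtain \eqref{eq:KL} and $\dot a_t=|\nu_t|$. The measure $\nu_t$ is unique because $\Psi_{D_t}[\nu_t]$ determines it.

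(ii) We first solve the problem for a short time. Take a bounded symmetric neighborhood $U$ of $E$ at positive distance from $\R$. Let $\mathcal B$ be the set of symmetric holomorphic functions $h$ on $U$ with $\sup_U|h-\id|\le\varepsilon$. For $h\in\mathcal B$, let $\iota_h$ be the inverse of $\varphi_{h(E)}|_\R$. Apply Proposition~\ref{prop:lip} with $Q$ a closed neighborhood of $\R\cup\{\infty\}$ in $\sph$. For small $\varepsilon$, the derivative $\varphi_{h(E)}'$ is bounded above and below on $\R$, and $\varphi_{h(E)}''$ is bounded there. The functions $\varphi_{h(E)}$ and $\varphi'_{h(E)}$ are Lipschitz in $h$, uniformly on $\R$. Hence the same is true of $\iota_h$ and $\iota_h'$. Consequently the integrand in
\begin{equation}\label{eq:banach}
h_t(z)=z+\int_0^t\!\!\int_\R\frac{\iota_{h_s}'(\xi)^2}{h_s(z)-\iota_{h_s}(\xi)}\,\nu_s(d\xi)\,ds,\qquad z\in U,
\end{equation}
is bounded and Lipschitz in $h_s\in\mathcal B$, uniformly in $z\in U$ and $\xi\in\R$. By the contraction principle, \eqref{eq:banach} has a unique continuous $\mathcal B$-valued solution on an interval $[0,\delta]$ with $\int_0^\delta|\nu_s|\,ds$ small. Put
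\begin{equation}\label{eq:pull}
\mu_t:=(\iota_{h_t})_*\bigl((\iota_{h_t}')^2\nu_t\bigr).
\end{equation}
The flow \eqref{eq:L} driven by $\mu$ coincides with $h_t$ on $U$. So its hulls avoid $K$, and \eqref{eq:pull} is equivalent to \eqref{eq:push}. By Proposition~\ref{prop:trans}, these hulls form an evolution in $D$ driven by $\nu$.

Conversely, take any evolution driven by $\nu$. By the proof of (i), its driving measure in $\uhp$ is related to $\nu$ by \eqref{eq:push}. Hence $g^0_t|_U$ solves \eqref{eq:banach} for small $t$. This determines $\mu_t$, and therefore the hulls, for small $t$.

The argument can be restarted at any time $s$. One replaces $K$ by $g^0_s(K)$ and $F_t$ by $g^0_s(F_t\setminus F_s)$, which changes neither $D_t$ nor the equation. Together with the continuity in (i), this gives a unique maximal evolution $\{F_t\}_{t<\zeta}$.

Suppose that $\zeta<\infty$. Since $\alpha\ge0$ by \eqref{eq:area},
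\[
\hcap(F_t)\le\tcap(F_t)\le\tcap(\emptyset)+\int_0^\zeta|\nu_s|\,ds .
\]
So $|\mu_t|$ is integrable on $[0,\zeta]$, and the flow in $\uhp$ extends to time $\zeta$. Its hull at that time is the smallest one containing all $F_t$. If this hull avoided $K$, we could restart at $\zeta$, contrary to maximality.
\end{proof}

As in $\uhp$, the hulls can be read off from the equation. By (L3) and the identity $g_t=\varphi_t\circ g^0_t$, a point $z$ enters the hull exactly when $\Im g_t(z)$ reaches zero.

\subsection{Driving functions and locality}\label{subsec:loc}

Throughout this subsection, $\iota_t:=\varphi_t^{-1}$. A family of bounded hulls is \emph{locally growing} if the following holds on each compact time interval. For every $\varepsilon>0$ there is $\delta>0$ such that each $F_{t+\delta}\setminus F_t$ is separated from $\infty$ in $\uhp\setminus F_t$ by a connected set of diameter less than $\varepsilon$.

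\begin{cor}\label{cor:dirac}
For an increasing family of bounded hulls in $D$ with $\hcap^D(F_t)=2t$, the following are equivalent:
\begin{enumerate}
\item it is driven by $2\delta_{\xi(t)}$ for a continuous function $\xi$;
\item it satisfies \eqref{eq:shrink} for a continuous function $\xi$;
\item it is locally growing.
\end{enumerate}
The functions $\xi$ in {\rm(i)} and {\rm(ii)} coincide.
\end{cor}

\begin{proof}
The maps $\varphi_t$ and $\iota_t$ are jointly continuous near $\R$. Hence $\xi$ is continuous if and only if $W(t):=\iota_t(\xi(t))$ is. By \eqref{eq:push}, condition (i) says that $\mu_t$ is concentrated at $W(t)$. Condition (ii) is equivalent to \eqref{eq:shrink} for $g^0_t$ and $W$. The family is continuous by Theorem~\ref{thm:main}. After parametrizing it by $\hcap$, we are reduced to the case $D=\uhp$, which is covered by \cite[Theorem~2.6]{LSW01} and the half-plane case of \cite[Theorem~4.6]{Mu18}.
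\end{proof}

\begin{rem}
Let $D$ have finitely many slits and let $\xi$ be continuous. By Corollary~\ref{cor:dirac} and \cite[Theorem~4.6]{Mu18}, our evolution is the one obtained from the ODE for the slits, and $\zeta$ is the explosion time of that ODE. Theorem~\ref{thm:main}~(ii) thus confirms the cause of explosion suggested in \cite[Section~1]{Mu19}.
\end{rem}

Now let $D$ be a standard slit domain. Following \cite{CF18}, we put
\[
b_\bmd(\xi,D):=2\pi\lim_{z\to\xi}\Bigl(\Psi_D(z,\xi)+\frac1\pi\frac1{z-\xi}\Bigr).
\]
An $\skle_{\sqrt6,-b_\bmd}$ in $D$ is a random evolution driven by $2\delta_{\xi(t)}$, where
\[
d\xi(t)=\sqrt6\,dB_t-b_\bmd(\xi(t),D_t)\,dt .
\]
It is run until no hull in $D$ contains the union of its hulls.

\begin{thm}\label{thm:loc}
In every standard slit domain $D=\uhp\setminus K$ with $K\subset\uhp$ compact, $\skle_{\sqrt6,-b_\bmd}$ with a given starting point exists and is unique in law. Up to a time change, it is $\sle_6$ stopped when its hull meets $K$.
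\end{thm}

\begin{proof}
The computation is that of \cite{LSW01,CF18}. Write $b=b_\bmd(\xi(t),D_t)$ and $W(t)=\iota_t(\xi(t))$. Differentiating $g^0_t=\iota_t\circ g_t$ gives, for a.e.\ $t$,
\[
\dot\iota_t(w)=\frac{2\iota_t'(\xi(t))^2}{\iota_t(w)-W(t)}+2\pi\iota_t'(w)\Psi_{D_t}(w,\xi(t)).
\]
Letting $w\to\xi(t)$, we get $\dot\iota_t(\xi(t))=-3\iota_t''(\xi(t))+b\,\iota_t'(\xi(t))$. By Proposition~\ref{prop:lip}, $\iota_t(w)$ is locally Lipschitz in $t$ and holomorphic in $w$ near $\R$. So It\^o's formula applies. For any continuous semimartingale $\xi$ with $\langle\xi\rangle_t=6t$, it yields
\begin{equation}\label{eq:ito}
dW(t)=\iota_t'(\xi(t))\,\bigl(d\xi(t)+b\,dt\bigr).
\end{equation}
Also $\hcap(F_t)=2\int_0^t\iota_s'(\xi(s))^2\,ds$. For an SKLE, $W$ therefore becomes $\sqrt6$ times a Brownian motion when the hulls are parametrized by $\hcap/2$. The stopping rule means that this $\sle_6$ is run until it meets $K$. Since the hulls determine the time change, the law is unique.

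Conversely, parametrize the stopped $\sle_6$ by $\hcap^D/2$, and put $\xi(t):=\varphi_t(W(t))$. By It\^o's formula and \eqref{eq:push}, $\xi$ is a semimartingale with $\langle\xi\rangle_t=6t$, and it drives the hulls in $D$. By \eqref{eq:ito}, $\xi+\int b\,dt$ is a local martingale. L\'evy's theorem completes the proof.
\end{proof}

Combined with the locality of $\sle_6$ in $\uhp$, this extends the conformal invariance in \cite[Theorem~4.9]{Mu18} to standard slit domains of arbitrary connectivity.

\section{Continuation beyond the explosion time}

\subsection{Finitely many holes}

In this subsection, $K$ is the union of disjoint continua $A_1,\dots,A_N$, none of which is a point, and $D=\uhp\setminus K$ is connected. A hull $F$ is \emph{compatible} if each $A_j$ is either contained in $F$ or disjoint from $F$. For such a hull we define $g_F$, $v_F$ and $\tcap(F)$ as before, with $K\setminus F$ in place of $K$. The function $v_F$ extends continuously to $\overline\uhp$. It vanishes on $F\cup\R$ and equals a positive constant on each remaining hole. Lemma~\ref{lem:mono} holds for compatible hulls, with the same proof.

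We also need the fact that a hole cannot be absorbed at no cost. For each compatible $F$ there is $\kappa(F)>0$ such that
\begin{equation}\label{eq:gap}
\tcap(F')-\tcap(F)\ge\kappa(F)
\end{equation}
whenever $F'\supset F$ is compatible and contains a hole $A_j\not\subset F$. Indeed, $v_F-v_{F'}$ is bounded, nonnegative and superharmonic in $D\setminus F$, and it equals the constant $v_F(A_j)$ on $A_j$. It is therefore at least $v_F(A_j)$ times the harmonic measure of $A_j$ in $D\setminus F$. By Harnack's inequality, this harmonic measure is at least a positive multiple of $1/y$ high on the imaginary axis.

\begin{lem}\label{lem:crit}
Let $H\subset\uhp$ be a simply connected domain containing a half-plane $\{y>R\}$. Let $u$ be the bounded harmonic function on $H$ with boundary values $y$. If $u(iY)=O(1/Y)$ as $Y\to\infty$, then $\uhp\setminus H$ is a hull.
\end{lem}

\begin{proof}
Let $\mathcal G_\uhp(z,w)=\log|(z-\bar w)/(z-w)|$, and let $\mathcal G_H$ be the Green function of $H$. As $Y\to\infty$, the function $Y\mathcal G_\uhp(\cdot,iY)$ converges to $2y$, boundedly on $\{y\le R\}$. Hence $Y\mathcal G_H(\cdot,iY)\to2(y-u)$. Choose a conformal map $g\colon H\to\uhp$ with $g(iY_k)\to\infty$ for some sequence $Y_k\to\infty$. Since $\mathcal G_\uhp(w,w')/\mathcal G_\uhp(i,w')\to\Im w$ as $w'\to\infty$, we may rescale $g$ so that $\Im g=y-u$.

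For $f=g^{-1}$, the function $\Im(f-\id)=u\circ f$ is nonnegative and bounded. So $f(iY)-iY=O(\log Y)$, and Harnack's inequality gives $u(f(iY))=O(1/Y)$. By the Nevanlinna representation, $f=\id+c-G_m$ with $c\in\R$ and $m$ finite. A translation of the variable removes $c$.
\end{proof}

\begin{lem}\label{lem:limit}
Let $\{F_t\}_{t<\tau}$ be increasing hulls in $D$ with $\tcap(F_t)$ bounded. Then there is a smallest compatible hull $F_\tau$ containing all of them. As $t\uparrow\tau$, we have $g_{F_t}\to g_{F_\tau}$ locally uniformly on $D\setminus F_\tau$, and $\tcap(F_t)\to\tcap(F_\tau)$.
\end{lem}

\begin{proof}
Write $g_t$, $v_t$ and $c_t$ for $g_{F_t}$, $v_{F_t}$ and $\tcap(F_t)$. The sets $F_t\cup K$ lie in a strip $\{y\le R\}$. By Lemmas~\ref{lem:herg} and~\ref{lem:mono}, $g_t$ converges on $\{y>R\}$ to a function $g_*$ with
\begin{equation}\label{eq:tail}
|g_*-g_t|\le(c_{\tau-}-c_t)/(y-R).
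\end{equation}
The functions $v_t$, extended by zero to the lower half-plane, decrease to a limit $v_*$. By \eqref{eq:tail} and $0\le v_*\le v_\emptyset$, the function $y-v_*$ is bounded in $\uhp$, and it is $O(1/y)$ on the imaginary axis.

We claim that $v_*$ is continuous. Let $\chi\in C_c^\infty(\C)$ equal $1$ on a large disk containing $K$. Testing \eqref{eq:orth} with $\chi^2(v_t-\varepsilon)^+$ and letting $\varepsilon\to0$, we get
\[
\int\chi^2|\nabla v_t|^2\le4\int v_\emptyset^2|\nabla\chi|^2 .
\]
Consider a disk whose diameter is less than that of every hole. If it meets a hole, or the union of $F_t$ with the closed lower half-plane, then so does its boundary circle. Hence $v_t$ attains its maximum and minimum over the disk on that circle. By the Courant--Lebesgue lemma and the energy bound, there is a circle of radius between $\rho$ and $\sqrt\rho$, about any given point, on which $v_t$ oscillates by at most $C(\log1/\rho)^{-1/2}$. Thus $\{v_t\}$ is locally equicontinuous, and the claim follows.

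Let $S$ be the union of $\overline{\bigcup_tF_t}$ and the holes that meet this set. Since $v_*$ is continuous and constant on each hole, it vanishes on $S$. Let $H$ be the component of $\uhp\setminus S$ containing $\{y>R\}$. It is simply connected, and each hole lies in $H$ or is disjoint from $H$. The maps $g_t$ converge on $H\setminus K$, and the limit $g_*$ is flat along the remaining holes by Lemma~\ref{lem:flat}~(ii).

Let $u$ be as in Lemma~\ref{lem:crit}. The function $u-(y-v_*)$ is bounded and harmonic on $H\setminus K$, and it vanishes on $\partial H$. It is thus dominated by a multiple of the harmonic measure of $K$ in $D$, which is $O(1/y)$. Hence $u(iY)=O(1/Y)$, and $F_\tau:=\uhp\setminus H$ is a hull. By construction it is the smallest compatible hull containing all $F_t$. Lemma~\ref{lem:flat}~(iii), applied to $\pm(g_*-g_{F_\tau})$, and the normalization give $g_*=g_{F_\tau}$. The capacities converge by \eqref{eq:tail}.
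\end{proof}

\begin{thm}\label{thm:global}
Let $K$ consist of finitely many continua. Then \eqref{eq:KL} gives a one-to-one correspondence between
\begin{enumerate}
\item driving measures $\nu$ on $[0,\infty)$, and
\item increasing families $\{F_t\}_{t\ge0}$ of compatible hulls with $F_0=\emptyset$ and $\tcap(F_t)$ locally absolutely continuous.
\end{enumerate}
Under this correspondence, $\tcap(F_t)=\tcap(\emptyset)+\int_0^t|\nu_s|\,ds$.
\end{thm}

\begin{proof}
Given $\nu$, take the maximal evolution of Theorem~\ref{thm:main}. If $\zeta<\infty$, define $F_\zeta$ by Lemma~\ref{lem:limit}. It contains at least one hole, by Theorem~\ref{thm:main}~(ii). Restart at time $\zeta$ with the compact set $g^0_{F_\zeta}(K\setminus F_\zeta)$, which has fewer components. With no holes left the evolution never stops, so at most $N$ restarts occur. The capacity is continuous at the restarting times. By \eqref{eq:lipcap}, $g_t(z)$ is absolutely continuous across them. We obtain a family as in (ii) driven by $\nu$.

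Conversely, take a family as in (ii), and let $\tau:=\inf\{t;\ F_t\cap K\ne\emptyset\}$. If $\tau=\infty$, Theorem~\ref{thm:main} applies. Otherwise $F_\tau$ meets $K$, by \eqref{eq:gap} and the continuity of the capacity. In particular $\tau>0$. On $[0,\tau)$, Theorem~\ref{thm:main} provides a unique driving measure. By Lemma~\ref{lem:limit} and the strict monotonicity of $\tcap$, the hull $F_\tau$ is the smallest compatible hull containing the earlier ones. So no hull in $D$ contains all the earlier ones, and $\tau$ is the explosion time of that driving measure. Thus the family agrees up to time $\tau$ with the one constructed above. Induction on $N$ completes the proof.
\end{proof}

\subsection{Failure of uniqueness for countably many holes}

For bounded hulls, the canonical map and the kernel $\Psi$ were defined for all obstacles. So \eqref{eq:KL} is meaningful even if holes accumulate at the real axis, provided that $\xi(t)$ lies outside the obstacle for a.e.\ $t$. In the following examples it does so for all $t$ but one.

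\begin{thm}\label{thm:counter}
\begin{enumerate}
\item There are a standard slit domain $D$, whose slits accumulate only at the origin, and a continuous function $\xi$ on an interval $[0,T]$ with the following property. Two different increasing families of bounded hulls, disjoint from the slits and of capacity $2t$, are both driven by $2\delta_{\xi(t)}$.
\item There are a compact set $K'\subset\uhp$ with countably many components and a continuous driving function for which $\zeta<\infty$ and the maximal evolution in $\uhp\setminus K'$ has two different continuations beyond $\zeta$. Both consist of compatible hulls, have capacity $2t$, and solve \eqref{eq:KL}.
\end{enumerate}
\end{thm}

The mechanism is as follows. A curve running very close to a long slit gains capacity quickly, so its driving function can be made $o(\sqrt t)$. Such a driving function also generates an almost vertical hull, which stays away from the slits.

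\begin{proof}
\emph{Step 1: the domain.} For $n\ge1$, put
\[
r_n:=4^{-n},\quad x_n:=r_n^4,\quad y_n:=r_n^5,\quad d_n:=r_n^8,\quad I_n:=[x_n,r_n]+iy_n .
\]
Let $K:=\bigcup_nI_n$, $E:=K\cup\Pi K\cup\{0\}$ and $D:=\uhp\setminus K$. By Lemma~\ref{lem:strip}, $\varphi_E=\id$.

For a bounded hull $F$ disjoint from $K$, let $g_F$ be the canonical map of $E\cup\overline F\cup\Pi\overline F$. Its capacity is the coefficient of $1/z$. By Proposition~\ref{prop:can}~(iv), $g_F=\varphi_{E_F}\circ g^0_F$, where $E_F$ is the closure of $g^0_F(K)\cup\Pi g^0_F(K)$. Let $g^N_F$ be the canonical map when only $I_1,\dots,I_N$ are present. Lemma~\ref{lem:mono} gives $0<\Im g^N_F\le y$, so $g_F^N(I_n)$ has height at most $y_n$ for $n>N$. Proposition~\ref{prop:can}~(iv) and Lemma~\ref{lem:strip} then yield
\begin{equation}\label{eq:trunc}
|\Im(g_F-g^N_F)|\le\sum_{n>N}y_n\le y_N .
\end{equation}
Hence $v_F=\Im g_F$ extends continuously to $\overline\uhp$, vanishes on $F\cup\R$, and is constant on each slit. It satisfies $v_F\le y$ and decreases as $F$ increases. In particular, \eqref{eq:lipcap} remains valid.

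\emph{Step 2: the first family.} Put
\[
P_n:=x_n-d_n+i(y_n+d_n),\qquad Q_n:=x_n-d_n+i(y_{n+1}+d_{n+1}).
\]
Let $\gamma$ be the staircase that starts at $0$ and whose $n$-th stage is $[P_{n+1},Q_n]\cup[Q_n,P_n]$. The stages are traversed in decreasing order of $n$. The $n$-th stage has distance at least $d_{n+1}$ from $K\cup\R$. Apart from its starting point, $\gamma$ lies in the sector $\Sigma:=\{0<2\Im z<\Re z\}$.

The curve $\gamma$ has a continuous driving function $W$ in $\uhp$. If we map out any nontrivial initial piece, the rest of the curve becomes a compact set disjoint from the obstacle. So Proposition~\ref{prop:trans} applies from any positive time on. The capacity in $D$ is therefore continuous and strictly increasing, and it tends to zero at the start by Lemma~\ref{lem:strip}. Parametrize $\gamma$ so that this capacity is $2t$. Then $\{\gamma(0,t]\}$ is driven by $2\delta_{\xi(t)}$, where $\xi(t)=g_t(\gamma(t))$ is continuous for $t>0$. We claim that
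\begin{equation}\label{eq:small}
|\xi(t)|\le Ct^{2/3}.
\end{equation}

Suppose that $p:=\gamma(t)$ belongs to the $n$-th stage, and let $v:=\Im g_t$ and $u:=y-v$. We first bound $t$ from below. Put $m:=n+2$, and let $c$ be the value of $u$ on $I_m$. The rectangles
\[
(x_m,2x_m)\times(y_m,y_m+d_m)\quad\text{and}\quad(r_m/2,r_m)\times(0,y_m)
\]
lie in $D\setminus\gamma(0,t]$. On the horizontal sides of the first, $u$ takes the values $c$ and $y_m+d_m$. On those of the second, it takes the values $0$ and $c$. Since $|\nabla u|=|g_t'-1|$, inequality \eqref{eq:area} gives
\begin{equation}\label{eq:lower}
2\pi t\ge\frac{x_m}{d_m}(y_m+d_m-c)^2+\frac{r_m}{2y_m}c^2\ge\frac{r_m^6}{3}.
\end{equation}

We next bound $\xi(t)$. The quadrant $\{\Re z<\Re p,\ \Im z>\Im p\}$ contains no point of $K\cup\gamma(0,t]$. Consider the ray $z(s):=p+se^{3\pi i/4}$ in it, and put $d:=d_{n+1}$. Lemma~\ref{lem:strip} gives $|u|\le2y_n$. By \eqref{eq:cauchy},
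\[
|g_t'(z(s))-1|\le Cy_n/s,\qquad|g_t(z(2))-z(2)|\le Cy_n .
\]
In $B(p,d)$, the function $v$ is harmonic off $\gamma(0,t]$, vanishes on this curve, and is at most $3y_n$. Beurling's estimate gives $v(z)\le Cy_n(|z-p|/d)^{1/2}$ there. Hence $|g_t'(z(s))|\le Cy_n(sd)^{-1/2}$ for $s\le d/2$. Integrating along the ray, we find
\[
|\xi(t)|\le|p|+d+Cy_n\log(1/d)\le Cr_n^4 .
\]
Together with \eqref{eq:lower}, this proves \eqref{eq:small}. In particular $\xi$ is continuous at $0$, with $\xi(0)=0$.

\emph{Step 3: the second family.} Let $T$ be small. Let $\mathcal M$ be the set of driving measures on $[0,T]$ with
\[
1\le|\mu_t|\le3,\qquad\supp\mu_t\subset[-\sqrt t/100,\sqrt t/100].
\]
Regarded as a set of measures on $[0,T]\times\R$, it is convex and weakly compact. Take $\mu\in\mathcal M$, and write $g^0_t(z)=X+iY$. As long as $X>\sqrt t$ and $|Y|<X/2$, equation \eqref{eq:L} gives
\[
\dot X\ge\frac{3}{4X},\qquad0\ge\frac{d}{dt}|Y|\ge-\frac{4|Y|}{X^2}.
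\]
So these two conditions persist along the flow. It follows that the hulls $F_t$ of $\mu$ avoid $\Sigma$, which contains $K$. The obstacle $E_t:=E_{F_t}$ lies in $\{\Re w\ge\sqrt t\}\cap B(0,1)$ if $T$ is small.

The height of $g^0_t(I_n)$ is at most
\[
\min(y_n,\,4ty_n/x_n^2)=\min(r_n^5,\,4tr_n^{-3}),
\]
and the sum of these numbers is at most $Ct^{5/8}$. Apply Lemma~\ref{lem:strip} to $\varphi_t:=\varphi_{E_t}$, and integrate \eqref{eq:cauchy} along the real axis from $-2$. For real $w$ with $|w|\le\sqrt t/2$, we get
\[
|\varphi_t(w)-w|\le Ct^{5/8}\log(1/t),\qquad|\varphi_t'(w)-1|\le Ct^{1/8},
\]
uniformly in $\mu$. By \eqref{eq:small}, if $T$ is small then for each $t\in(0,T]$ there is a unique $W_\mu(t)$ with $|W_\mu(t)|\le\sqrt t/100$ and $\varphi_t(W_\mu(t))=\xi(t)$. Moreover,
\[
\Phi(\mu)_t:=2\varphi_t'(W_\mu(t))^{-2}\,\delta_{W_\mu(t)}
\]
has mass between $1$ and $3$.

We check continuity. The flow on $\Sigma$ depends continuously on $(t,\mu)$, by the Arzel\`a--Ascoli theorem and uniqueness for \eqref{eq:L}. By Proposition~\ref{prop:lip}, so does the canonical map of the first $N$ arcs $g^0_t(I_n)$ and their reflections. By \eqref{eq:trunc} and \eqref{eq:cauchy}, these maps converge to $\varphi_t$ locally uniformly on $\{\Re w<\sqrt t\}$, and uniformly in $\mu$. Hence $W_\mu(t)$ and $\varphi_t'(W_\mu(t))$ are continuous in $(t,\mu)$ for $t>0$. By dominated convergence, $\Phi\colon\mathcal M\to\mathcal M$ is continuous. The Schauder--Tychonoff theorem provides a fixed point $\mu$.

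For this $\mu$, formula \eqref{eq:push} gives $\nu_t=2\delta_{\xi(t)}$. Proposition~\ref{prop:trans} applies from any time $t_1>0$ on, with the neighborhood $U=\{X>\sqrt{t_1},\ |Y|<X/2\}$ of $E_{t_1}$. The capacity $\hcap(F_t)+\alpha(E_t)$ tends to zero with $t$, so it equals $2t$. Thus $\{F_t\}$ is also driven by $2\delta_{\xi(t)}$. For both families, \eqref{eq:lipcap} shows that $g_t(z)$ is absolutely continuous up to $t=0$. Since $F_t\cap\Sigma=\emptyset$ and $\gamma(0,t]\subset\Sigma$, the families are different. This proves (i).

\emph{Step 4: proof of (ii).} The map $\sigma(w):=(w^2-1)^{1/2}$ sends $\uhp$ onto $\uhp\setminus(0,i]$. The set $K':=\sigma(K)\cup\{i\}$ is compact in $\uhp$ and has connected complement. Consider the hulls $(0,is]$ for $s<1$, and put $\delta^2:=1-s^2$. Their maps $g^0(z)=(z^2+s^2)^{1/2}$ carry $K'$ onto
\[
\{(w^2-\delta^2)^{1/2};\ w\in K\cup\{0\}\},
\]
a subset of the closed first quadrant. Let $\varphi^{(s)}$ be the canonical map of this set together with its reflection.

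For square roots in that quadrant we have $|\sqrt a-\sqrt b|\le|a-b|^{1/2}$. So the image of $I_n$ lies within $2r_n$ of $i\delta$ and within $\delta$ of $I_n$. Its height is at most $\min(4r_n,2\delta)$, and the sum of these numbers is $O(\delta\log(1/\delta))$. Also,
\[
|w^2-\delta^2|\ge\delta|w-\delta|\ge\delta(\delta/2)^5\qquad\text{for }w\in K\cup\{0\},
\]
as one sees by treating $r_n\le\delta/2$ and $r_n>\delta/2$ separately. Thus the set has distance at least $\delta^3/6$ from the origin. By Lemma~\ref{lem:strip} and \eqref{eq:cauchy}, integrated along the negative real axis, $\varphi^{(s)}\to\id$ and $\varphi^{(s)}(0)=O(\delta\log^2(1/\delta))$ as $s\uparrow1$.

Parametrize the segments $(0,is]$ so that their capacity in $\uhp\setminus K'$ is $2t$. They form a maximal evolution with $\zeta<\infty$ and with the continuous driving function $\varphi^{(s)}(0)$. As $t\uparrow\zeta$, this function tends to $0=\xi(0)$, and $g_t\to\sigma^{-1}$. Let $\{F_t\}$ be either family from (i). By Proposition~\ref{prop:can}~(iv), the canonical map of the compatible hull $(0,i]\cup\sigma(F_t)$ is $g_{F_t}\circ\sigma^{-1}$. Taking this hull at time $\zeta+t$, we obtain two different continuations, both driven by $\xi(\cdot-\zeta)$ after time $\zeta$. Absolute continuity across $\zeta$ again follows from \eqref{eq:lipcap}.
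\end{proof}

\end{document}
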